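\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathop{\mathbf{E}}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\Pseq}{\mathcal{P}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\tmeet}{t_{\mathrm{meet}}}
\newcommand{\tcoal}{t_{\mathrm{coal}}}
\newcommand{\tcons}{t_{\mathrm{cons}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Random Walks on Dynamic Graphs\\ with a Moving Stationary Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

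\begin{document}
\maketitle

\begin{abstract}
A lazy random walk on a dynamic graph obeys static bounds when all snapshots share one stationary distribution, and it can take exponential time when they do not. We determine how fast the stationary distribution may move, and how slow the simple random walk can become.

Let $H$ be the largest hitting time of a single snapshot, $\pi_{\min}$ the smallest stationary probability, and $\delta$ the average speed of the stationary distribution in total variation. If $\delta\le(1-\epsilon)\pi_{\min}$, then the hitting, meeting and mixing times are at most $H\exp(O((1+\delta H)/\epsilon))$, however the edges change. The exponent $\delta H$ is optimal. The critical speed is exactly $\pi_{\min}$: at speed $(1+\epsilon)\pi_{\min}$ there are $n$-state sequences with $H=O(n)$, $\delta H=O(1)$ and hitting time $e^{\Omega(\sqrt n)}$. In continuous time the hitting time bound holds at every speed.

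For the lazy simple random walk on an arbitrary connected dynamic graph, we prove that the hitting, cover, mixing, meeting, coalescing and consensus times are all $O(4.6^n)$. This replaces the standard bound $n^{O(n)}$ and shows that the worst case is $2^{\Theta(n)}$. If the degrees change at total rate $\rho\le1$, the worst case is $n^{\Theta(1)}e^{\Theta(\rho n)}$. The walk is guaranteed to be polynomial precisely when the graph undergoes $O(\log n/n)$ edge changes per step on average.
\end{abstract}

\tableofcontents

\section{Introduction}
A random walk explores a network with no memory and only local information. On a fixed connected graph with $n$ vertices it visits every vertex within $O(n^3)$ expected steps~\cite{AKLLR79}. Many networks do not stay fixed. A \emph{dynamic graph} is a sequence $(G_t)_{t\ge1}$ of connected graphs on one vertex set, chosen in advance, and a walk on it takes its $t$-th step in $G_t$. Avin, Kouck\'y and Lotker~\cite{AKL08,AKL18} discovered that the polynomial guarantee then fails. On their \emph{Sisyphus wheel}, a star whose center changes in every step, the lazy simple random walk needs $2^{\Omega(n)}$ steps to reach a given vertex.

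The main positive results that followed assume that all snapshots have the same stationary distribution~\cite{AKL18,DR14,SZ19}. Under this assumption, Shimizu and Shiraga~\cite{SS21} proved that the hitting, mixing and coalescing times of a lazy reversible walk are at most a constant times the largest hitting time of a single snapshot. For the simple random walk the assumption is rigid, since one inserted edge violates it. Shimizu and Shiraga observe that the spectral upper bounds depend on it, while the exponential lower bounds are combinatorial. They propose an interpolation between the two as a way to understand varying stationary distributions.

Two questions are at stake. How fast may the stationary distribution move before the walk becomes slow? And how slow can it become? For the second question, the best upper bound we know of is the elementary $n^{O(n)}$, which does not match the Sisyphus wheel. We answer both questions, up to constant factors in the exponents.

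\subsection{Our results}
Let $\Pseq=(P_t)_{t\ge1}$ be a sequence of transition matrices on a set $V$ of $n$ vertices. The walk $(X_t)_{t\ge0}$ draws $X_t$ from $P_t(X_{t-1},\cdot)$. We write $\thit$, $\tcov$, $\tmeet$ and $\tcoal$ for its worst-case expected hitting, cover, meeting and coalescing times, and $\tmix$ for the time it needs to forget its starting point. Section~\ref{sec:notation} has the definitions. A matrix is \emph{lazy} if all its diagonal entries are at least $1/2$.

Suppose that each $P_t$ is irreducible, with stationary distribution $\pi_t$. Let $\thit(P_t)$ be the hitting time of the static chain $P_t$, and put
\[
H=\sup_{t\ge1}\thit(P_t),\qquad \pi_{\min}=\inf_{t\ge1}\min_{x\in V}\pi_t(x).
\]
We assume $H<\infty$. We say that $\Pseq$ has \emph{drift rate} $\delta$ if
\begin{equation}\label{eq:drift}
\sum_{t=s}^{s'}\|\pi_{t+1}-\pi_t\|_{\TV}\le1+\delta(s'-s)\qquad\text{for all }1\le s\le s'.
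\end{equation}
This holds if each step moves the stationary distribution by at most $\delta$, and it also allows occasional large jumps. It places no other restriction on how $P_{t+1}$ differs from $P_t$.

\paragraph*{Slow drift.}
Our first result removes the assumption of a common stationary distribution.

\begin{theorem}[Main result 1]\label{thm:drift}
Let $\Pseq$ be a sequence of irreducible, reversible and lazy transition matrices with drift rate $\delta$. Let $0<\epsilon\le1/2$, and suppose that $\delta\le(1-\epsilon)\pi_{\min}$. Then
\[
\thit,\ \tmeet,\ \tmix\ \le\ H\exp\left(\frac{C(1+\delta H)}{\epsilon}\right),
\]
where $C$ is an absolute constant. The times $\tcov$ and $\tcoal$ are at most $\log n$ times this bound.
\end{theorem}

One always has $\pi_{\min}\ge1/H$ in this setting. So a drift rate of $1/(2H)$ keeps the hitting time $O(H)$, although no two snapshots need have the same stationary distribution. At $\delta=0$ we recover the hitting and cover time bounds of~\cite{SS21} for a single lazy walk. That paper bounds a stronger form of the mixing time, and its coalescing time bound is smaller by the factor $\log n$.

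\paragraph*{The critical speed.}
Both the exponent and the hypothesis of Theorem~\ref{thm:drift} are best possible.

\begin{theorem}[Main result 2]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] There are constants $c,C>0$ with the following property. For all large $n$ and all $\delta$ with $C(\log n)/n^2\le\delta\le c/n$, the lazy simple random walk on some $n$-vertex dynamic graph has drift rate $\delta\le\pi_{\min}/2$, has $H=\Theta(n^2)$, and satisfies $\thit\ge He^{c\delta H}$.
\item[(ii)] For every $0<\epsilon\le1$ there is $c_\epsilon>0$ with the following property. For all large $n$, some sequence of irreducible, reversible and lazy matrices on $n$ vertices has $H=O(n)$,
\[
\|\pi_{t+1}-\pi_t\|_{\TV}\le(1+\epsilon)\pi_{\min}\le\frac{48}{H}\quad\text{for all }t,
\qquad\text{and}\qquad \thit\ge e^{c_\epsilon\sqrt n}.
\]
\end{enumerate}
\end{theorem}

Thus there is a phase transition at $\delta=\pi_{\min}$. Below this speed, $\thit/H$ is controlled by $\delta H$. Above it, $\thit/H$ can be stretched exponential in $n$ while $\delta H$ stays bounded. The transition is a feature of discrete time. In the \emph{continuous-time walk}, round $t$ consists of an independent Poisson$(1)$ number of steps according to $P_t$.

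\begin{corollary}\label{cor:poisson}
Let $\Pseq$ be a sequence of irreducible and reversible transition matrices with any drift rate $\delta$. The continuous-time walk visits any given vertex within $H\exp(C(1+\delta H))$ expected rounds, where $C$ is an absolute constant.
\end{corollary}

On the sequence in Theorem~\ref{thm:sharp}(ii), the continuous-time walk therefore needs $O(n)$ rounds, while the lazy walk needs $e^{\Omega(\sqrt n)}$. For a static chain the two hitting times agree up to a constant factor.

\paragraph*{Arbitrary dynamic graphs.}
The \emph{lazy simple random walk} stays put with probability $1/2$ and otherwise moves to a uniform neighbor. The \emph{equal-neighbor walk} chooses uniformly among the current vertex and its neighbors. For either walk, the set of reachable vertices grows in every step, and every possible step has probability at least $1/(2n)$. This gives the bound $n^{O(n)}$ mentioned above. It is not tight for either walk.

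\begin{theorem}[Main result 3]\label{thm:worst}
On every $n$-vertex dynamic graph, the times $\thit$, $\tcov$, $\tmix$, $\tmeet$ and $\tcoal$ are
\begin{enumerate}
\item[(i)] $O(4.6^n)$ for the lazy simple random walk, and
\item[(ii)] at most $(C\log n)^n$ for the equal-neighbor walk, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Together with the examples in~\cite{AKL18,OT11,SS21}, part~(i) shows that the worst case of each of these times is $2^{\Theta(n)}$.

\paragraph*{Churn.}
For graphs $G$ and $G'$ on $V$, the \emph{edge distance} is $|E(G)\triangle E(G')|$ and the \emph{degree distance} is $\frac12\sum_x|\deg_G(x)-\deg_{G'}(x)|$. The degree distance never exceeds the edge distance. A dynamic graph has \emph{edge churn} (or \emph{degree churn}) $\rho$ if the corresponding distances between $G_t$ and $G_{t+1}$, summed over $s\le t\le s'$, are at most $n+\rho(s'-s)$ for all $s\le s'$. Degree churn allows unlimited rewiring as long as the degrees are preserved.

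\begin{theorem}[Main result 4]\label{thm:churn}
On every $n$-vertex dynamic graph with degree churn $\rho$, the lazy simple random walk satisfies
\[
\thit\le n^3\exp\bigl(O(1+\min\{\rho,1\}\,n)\bigr).
\]
For large $n$, the worst case over all such dynamic graphs satisfies
\[
\log\thit=\Theta\bigl(\log n+\min\{\rho,1\}\,n\bigr).
\]
The same formula holds for edge churn $\rho\le n^{-1/2}$. For either kind of churn, the worst-case hitting time is polynomial if and only if $\rho=O((\log n)/n)$.
\end{theorem}

In particular, the static bound $O(n^3)$ survives one arbitrary edge insertion or deletion every $n$ steps, as long as the graph stays connected. To apply~\cite{SS21} directly one would need the stationary distribution to stay fixed for order $n^3$ consecutive steps.

\subsection{Examples}
Table~\ref{tbl:results} compares our hitting time bounds with earlier ones. For particular families of graphs, the following form of Theorem~\ref{thm:drift} is convenient.

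\begin{corollary}\label{cor:resistance}
Suppose that every $G_t$ has at most $m$ edges, minimum degree at least $d$, and effective resistance at most $R$ between any two vertices. Let $0<\epsilon\le1/2$. If the degree churn is $\rho\le(1-\epsilon)d$, then the lazy simple random walk satisfies
\[
\thit,\ \tmeet,\ \tmix\ \le\ mR\exp\bigl(C(1+\rho R)/\epsilon\bigr),
\]
where $C$ is an absolute constant.
\end{corollary}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Walk & Dynamics & Earlier bounds & This paper\\ \hline
Lazy reversible & drift $\delta\le\pi_{\min}/2$ & $O(H)$ for fixed $\pi_t$~\cite{SS21} & $He^{O(1+\delta H)}$, tight\\ \hline
Lazy simple & degree churn $\rho\le1$ & $O(n^3)$ for fixed degrees~\cite{SS21} & $n^{\Theta(1)}e^{\Theta(\rho n)}$\\ \hline
Lazy simple & arbitrary & $2^{\Omega(n)}$~\cite{AKL18}, $n^{O(n)}$ & $2^{\Theta(n)}$\\ \hline
Equal-neighbor & arbitrary & $2^{\Omega(n)}$~\cite{OT11}, $n^{O(n)}$ & $(C\log n)^n$\\ \hline
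\end{tabular}
\caption{Worst-case hitting times on dynamic graphs.}\label{tbl:results}
\end{table}

\paragraph*{Expanders.}
If the spectral gaps of the snapshots are bounded below, then $R=O(1/d)$~\cite{Lovasz93}. An adversary who preserves this property and the minimum degree may insert or delete $d/2$ edges in every step. The hitting time remains $O(m/d)$, which is $O(n)$ when all degrees are $\Theta(d)$.

\paragraph*{Grid-like graphs.}
Suppose that $m=O(n)$ and $R=O(\log n)$, as for a two-dimensional grid. Edge churn $O(1/\log n)$ preserves the static bound $O(n\log n)$. Edge churn $\rho\le1/2$ gives $O(n^{1+C\rho}\log n)$ for a constant $C$.

\subsection{Pull voting and averaging on dynamic graphs}
In round $t$ of \emph{pull voting}~\cite{HP01}, every vertex $x$ copies the opinion of an independent sample from $P_t(x,\cdot)$. Let $\tcons$ be the worst-case expected time until all opinions agree. The \emph{averaging algorithm} is the deterministic iteration $y_t=P_ty_{t-1}$. With equal-neighbor matrices it is the consensus model studied in~\cite{JLM03,OT11}.

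\begin{corollary}\label{cor:voting}
The bounds on $\tcoal$ in Theorems~\ref{thm:drift} and~\ref{thm:worst} also hold for $\tcons$. The bounds on $\tmix$ in these theorems also bound the number of rounds in which the averaging algorithm halves $\max y_t-\min y_t$.
\end{corollary}

\subsection{Proof overview}
All upper bounds come from one statement: from any start, the walker hits any \emph{moving} target within $T$ steps with probability at least $e^{-\Lambda}$. The use of moving targets to bound meeting times follows~\cite{Oliveira12,OP19,SS21}. Let $h_t(x)$ be the probability of a future hit from $x$ at time $t$. If the statement fails, then at every time $h_t$ equals $1$ at some vertex and is below $e^{-\Lambda}$ at another. We follow a truncated logarithm $f_t\colon V\to[0,\Lambda]$ of $h_t$ backwards in time, and show that a suitable average of $f_t$ must outgrow its range. Averaging the logarithm of a supersolution is a device of Nash~\cite{Nash58} and Moser~\cite{Moser64}.

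\paragraph*{Slow drift (Section~\ref{sec:drift}).}
We average with respect to $\pi_t$. The drift lowers this average by at most $\delta\Lambda$ per step. The key lemma says that a step of the walk raises it by $a(\Lambda-1)-O(a^2H)$, for any $a\le\pi_{\min}$. To prove the lemma we tilt the walk, in the manner of Donsker and Varadhan~\cite{DV75}, by an electrical current of strength $a$ from the minimum of $f_t$ to its maximum. The entropy cost of the tilt is bounded by the energy of the current. A vertex cannot pass on more than its own mass in one step, and this is where $\pi_{\min}$ enters.

\paragraph*{Arbitrary dynamic graphs (Section~\ref{sec:arbitrary}).}
We give all vertices the same weight. By laziness, each value of $f_t$ drops by at most $\log2$ in a step. Along a shortest path from the minimum to the maximum, the values rise by a total of $\Lambda-O(n)$. So $\Lambda=O(n)$. The equal-neighbor walk is not lazy, and for it we use a potential built from the ordered values.

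\paragraph*{Lower bounds (Section~\ref{sec:lower}).}
The first construction is a conveyor belt. Vertices move away from the target with large degree and return with small degree. The second construction connects the graph through a new bridge vertex in each step, so that the walker is almost never in a position to cross. Used bridges are recycled by a scheme resembling a heat exchanger, at a cost in drift only slightly above their own mass.

\subsection{Related work}
\paragraph*{Common stationary distribution.}
Polynomial bounds in this setting are due to Avin, Kouck\'y and Lotker~\cite{AKL18}, Denysyuk and Rodrigues~\cite{DR14}, Sauerwald and Zanetti~\cite{SZ19}, and Shimizu and Shiraga~\cite{SS21}. The last of these is the closest to Theorem~\ref{thm:drift}. Olshevsky and Tsitsiklis~\cite{OT11} proved that equal-neighbor averaging is polynomial when the degrees are fixed, and exhibited exponential behavior when they are not. Theorem~\ref{thm:churn} locates the boundary between these two regimes for the lazy walk.

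\paragraph*{Varying stationary distribution.}
Saloff-Coste and Z\'u\~niga~\cite{SCZ09} bound the time to forget the starting point under a stability hypothesis on the laws of the walk, which is usually hard to verify. Erb~\cite{Erb23} gives bounds in terms of a time-dependent target distribution. Our hypotheses refer only to the snapshots. Other work assumes that the changes are random~\cite{CSZ20} or monotone~\cite{Huang19,Moumeni24}. On infinite graph sequences, Li and Park~\cite{LiPark26} recently settled the conjectures of Amir, Benjamini, Gurel-Gurevich and Kozma~\cite{ABGK20} on monotone conductances. Travelling waves of conductance that push a walk in one direction appear in~\cite{ABGK20}, and our conveyor belt is a relative of these examples.

\section{Notations and definitions}\label{sec:notation}
Throughout, $n=|V|\ge2$ and logarithms are natural. For $f\colon V\to\mathbb{R}$ and a vector $\nu$, write $\osc f=\max f-\min f$, $\nu(f)=\sum_x\nu(x)f(x)$, and $\nu(S)=\sum_{x\in S}\nu(x)$. Inequalities between functions are pointwise.

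The times $\thit$ and $\tcov$ are the expected times to visit a given vertex and to visit all vertices. The time $\tmeet$ is the expected time until two independent walks occupy the same vertex. Each is maximized over starting points and targets. In the coalescing walk, one walker starts at each vertex and walkers merge when they meet; $\tcoal$ is the expected time until one remains. Finally, $\tmix$ is the least $t$ such that any two rows of any product $P_{s+1}\cdots P_{s+t}$ are within total variation distance $1/2$.

\paragraph*{Networks.}
Let $P$ be irreducible and reversible with respect to a positive vector $\nu$, which need not be normalized. Its conductances are $\kappa(x,y)=\nu(x)P(x,y)$. Let $R(P,\nu)$ be the largest effective resistance between two vertices. The expected commute time between two vertices is $\nu(V)$ times their effective resistance~\cite[Chapter 10]{LP17}. Hence
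\begin{equation}\label{eq:commute}
\thit(P)\le\nu(V)R(P,\nu)\le2\thit(P).
\end{equation}
The resistance from $x$ to any other vertex is at least $1/\sum_{y\ne x}\kappa(x,y)$. So
\begin{equation}\label{eq:numin}
\nu(x)\ge1/R(P,\nu),\qquad\text{and}\qquad \nu(x)\ge2/R(P,\nu)\ \text{ if $P$ is lazy}.
\end{equation}

\paragraph*{Moving targets.}
A finite sequence $Q_1,\dots,Q_T$ of transition matrices \emph{captures with probability $p$} if, for every start and every sequence of vertices $w_0,\dots,w_T$, the walk according to $Q_1,\dots,Q_T$ satisfies
\[
\Pr[X_j=w_j\text{ for some }0\le j\le T]\ge p.
\]
We call $\Pseq$ \emph{$(T,p)$-capturing} if every block of $T$ consecutive matrices captures with probability $p$, both in its given order and in reverse order. The following routine lemma is proved in Appendix~\ref{sec:tools}.

\begin{lemma}\label{lem:capture}
If $\Pseq$ is $(T,p)$-capturing, then $\thit$, $\tmeet$ and $\tmix$ are at most $2T/p$, and $\tcov$, $\tcoal$ and $\tcons$ are $O((T/p)\log n)$. The averaging algorithm halves $\osc y_t$ within $2T/p$ rounds.
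\end{lemma}

All our upper bounds start from the next lemma.

\begin{lemma}\label{lem:log}
Let $\Lambda>0$. If $Q_1,\dots,Q_T$ does not capture with probability $e^{-\Lambda}$, then there are functions $f_0,\dots,f_T\colon V\to[0,\Lambda]$ such that, for $1\le j\le T$,
\[
f_{j-1}\ge\log\bigl(Q_je^{f_j}\bigr)\qquad\text{and}\qquad\osc f_j\ge\Lambda-1.
\]
\end{lemma}
\begin{proof}
Fix targets $w_0,\dots,w_T$ for which capture fails from some start. Let $h_j(x)$ be the probability that a walk started from $x$ at time $j$ satisfies $X_i=w_i$ for some $j\le i\le T$. Then $h_{j-1}\ge Q_jh_j$ and $h_j(w_j)=1$. The first property gives $\min h_j\le\min h_0<e^{-\Lambda}$.

Put $f_j=\log(1+(e^\Lambda-1)h_j)$. Since $e^{f_j}$ is an increasing affine function of $h_j$, we have $e^{f_{j-1}}\ge Q_je^{f_j}$. Moreover, $\max f_j=\Lambda$ and $0\le\min f_j<\log2$.
\end{proof}

\section{Slow drift}\label{sec:drift}
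\subsection{Key lemma}
\begin{lemma}\label{lem:key}
Let $P$ be irreducible, lazy and reversible with respect to $\nu$, and let $R\ge R(P,\nu)$. For every $f\colon V\to\mathbb{R}$ and every $0\le a\le\min_x\nu(x)$,
\[
\nu\bigl(\log(Pe^f)\bigr)-\nu(f)\ \ge\ a\osc f-6a^2R.
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is not constant. Consider the unit current flow from a minimum point of $f$ to a maximum point. Let $\theta(x,y)\ge0$ be the current from $x$ to $y$, taken to be zero if the current goes the other way. Put $\out(x)=\sum_y\theta(x,y)$. Sums below run over ordered pairs with $\kappa(x,y)>0$. We have
\begin{equation}\label{eq:flow}
\sum_{x\ne y}\theta(x,y)(f(y)-f(x))=\osc f,\qquad
\sum_{x\ne y}\frac{\theta(x,y)^2}{\kappa(x,y)}\le R,\qquad \out(x)\le1.
\end{equation}
The last inequality holds because a current flow has no directed cycles, so it is a convex combination of unit flows along simple paths.

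\emph{The tilted matrix.} Let $S=\{x:a\out(x)>\nu(x)/2\}$. Laziness gives $\sum_{y\ne x}\kappa(x,y)\le\nu(x)/2$. For $x\in S$, the Cauchy--Schwarz inequality therefore gives
\[
\frac{\nu(x)^2}{4}<a^2\out(x)^2\le a^2\,\frac{\nu(x)}2\sum_{y\ne x}\frac{\theta(x,y)^2}{\kappa(x,y)}.
\]
Dividing by $\nu(x)/4$ and summing over $S$, we obtain $\nu(S)\le2a^2R$. Define
\[
\tilde\kappa(x,y)=\kappa(x,y)\mathbf{1}\{x\notin S,\ y\notin S\}+a\theta(x,y)\quad(x\ne y),
\qquad
\tilde\kappa(x,x)=\nu(x)-\sum_{y\ne x}\tilde\kappa(x,y).
\]
The diagonal entries are nonnegative. Indeed, the subtracted sum is at most $\nu(x)/2+\nu(x)/2$ if $x\notin S$, and it equals $a\out(x)\le a\le\nu(x)$ if $x\in S$. So $\tilde P(x,y)=\tilde\kappa(x,y)/\nu(x)$ is a transition matrix, and it vanishes wherever $P$ does.

Jensen's inequality and the bound $\log u\le u-1$ give, for each $x$,
\[
\log(Pe^f)(x)\ge\tilde Pf(x)-\sum_y\tilde P(x,y)\log\frac{\tilde P(x,y)}{P(x,y)}
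\ge\tilde Pf(x)-\sum_y\frac{(\tilde P(x,y)-P(x,y))^2}{P(x,y)}.
\]
Put $\Delta=\tilde\kappa-\kappa$. Multiplying by $\nu(x)$ and summing over $x$ yields
\begin{equation}\label{eq:tilt}
\nu\bigl(\log(Pe^f)\bigr)-\nu(f)\ge\sum_{x\ne y}\tilde\kappa(x,y)(f(y)-f(x))-\sum_{x,y}\frac{\Delta(x,y)^2}{\kappa(x,y)}.
\end{equation}
The first term in the definition of $\tilde\kappa(x,y)$ is symmetric in $x$ and $y$, so it contributes nothing to the first sum. By~\eqref{eq:flow}, that sum equals $a\osc f$.

\emph{The cost.} For $x\ne y$ we have $\Delta(x,y)=a\theta(x,y)-\kappa(x,y)\mathbf{1}\{x\in S\text{ or }y\in S\}$. This is a difference of two nonnegative numbers, so
\[
\sum_{x\ne y}\frac{\Delta(x,y)^2}{\kappa(x,y)}\le a^2R+2\sum_{x\in S}\sum_{y\ne x}\kappa(x,y)\le a^2R+\nu(S)\le3a^2R.
\]
Each row of $\Delta$ sums to zero, and $\sum_{y\ne x}\kappa(x,y)\le\kappa(x,x)$. By the Cauchy--Schwarz inequality,
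\[
\frac{\Delta(x,x)^2}{\kappa(x,x)}\le\sum_{y\ne x}\frac{\Delta(x,y)^2}{\kappa(x,y)}.
\]
Hence the last sum in~\eqref{eq:tilt} is at most $6a^2R$.
\end{proof}

\subsection{Upper bound under slow drift}
We allow unnormalized weights, because for simple random walks the number of edges may change.

\begin{theorem}\label{thm:weights}
Let each $P_t$ be irreducible, lazy and reversible with respect to a positive vector $\nu_t$. Suppose that $\nu_t(V)\le M$ and $R(P_t,\nu_t)\le R$ for all $t$, and that
\[
\frac12\sum_{t=s}^{s'}\|\nu_{t+1}-\nu_t\|_1\le M+\delta(s'-s)\qquad\text{for all }s\le s'.
\]
Let $\nu_{\min}=\inf_{t,x}\nu_t(x)$ and $0<\epsilon\le1/2$. If $\delta\le(1-\epsilon)\nu_{\min}$, then $\Pseq$ is $(T,p)$-capturing with
\[
T=\lceil3MR/\epsilon\rceil,\qquad p=\exp\bigl(-26(1+\delta R)/\epsilon\bigr).
\]
\end{theorem}
\begin{proof}
Put
\[
a=\min\bigl\{\nu_{\min},\ \max\{2\delta,2/R\}\bigr\},\qquad\Lambda=\frac{2(1+6aR)}{\epsilon}.
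\]
By~\eqref{eq:numin}, $a\ge2/R$. Either $a=\nu_{\min}$ or $a\ge2\delta$, and in both cases $a-\delta\ge\epsilon a$. Also $aR\le2(1+\delta R)$, so $e^{-\Lambda}\ge p$.

Let $Q_1,\dots,Q_T$ be a block of consecutive matrices in either order, and relabel their weights as $\nu_1,\dots,\nu_T$. Suppose that the block does not capture with probability $e^{-\Lambda}$. Take $f_0,\dots,f_T$ from Lemma~\ref{lem:log}, and put $g_j=f_j-\Lambda/2$, so that $|g_j|\le\Lambda/2$. Lemma~\ref{lem:key} gives
\[
\nu_j(g_{j-1})-\nu_j(g_j)\ge a(\Lambda-1)-6a^2R=a\Lambda-\frac{\epsilon a\Lambda}{2}.
\]
The sum of the left-hand sides over $1\le j\le T$ is
\[
\nu_1(g_0)-\nu_T(g_T)+\sum_{j=1}^{T-1}(\nu_{j+1}-\nu_j)(g_j)\le M\Lambda+(M+\delta T)\Lambda.
\]
Therefore $T(a-\delta-\epsilon a/2)\le2M$. It follows that $T\le4M/(\epsilon a)\le2MR/\epsilon$, contrary to the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
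Apply Theorem~\ref{thm:weights} with $\nu_t=\pi_t$, $M=1$ and $R=2H$, as permitted by~\eqref{eq:commute}. Then apply Lemma~\ref{lem:capture}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:resistance}]
Take $\nu_t(x)=2\deg_{G_t}(x)$, so that every edge has conductance $1$. Then $\nu_{\min}\ge2d$, and we may take $M=4m\ge2n$. The quantity $\frac12\|\nu_{t+1}-\nu_t\|_1$ is twice the degree distance between $G_t$ and $G_{t+1}$. So Theorem~\ref{thm:weights} applies with $\delta=2\rho$, and Lemma~\ref{lem:capture} gives the bounds.
\end{proof}

\subsection{Continuous time}
\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
For an integer $N\ge2$, replace each $P_t$ by $N$ consecutive copies of the lazy matrix $I+(P_t-I)/N$. The stationary distributions do not change, and $\pi_{\min}>0$ by~\eqref{eq:commute} and~\eqref{eq:numin}. The new sequence has drift rate $\delta/N$, and its largest static hitting time is $NH$.

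For large $N$ we have $\delta/N\le\pi_{\min}/2$. Apply Theorem~\ref{thm:weights} with $M=1$, $R=2NH$ and $\epsilon=1/2$. From any vertex and any round, the new walk visits a given vertex within $\lceil12H\rceil$ rounds with probability at least $p=e^{-104(1+\delta H)}$. This bound does not depend on $N$.

In round $t$ the new walk makes a $\mathrm{Bin}(N,1/N)$ number of steps according to $P_t$. This law converges in total variation to Poisson$(1)$, so the continuous-time walk satisfies the same bound. Its expected hitting time is at most $\lceil12H\rceil/p$.
\end{proof}

\section{Arbitrary dynamic graphs}\label{sec:arbitrary}
\subsection{Key lemma}
The following lemma needs neither reversibility nor any relation between the matrices.

\begin{lemma}\label{lem:count}
Let every $P_t$ be lazy, and let $0<\gamma\le1$. Suppose that for every $t$, any two distinct vertices $x,y$ are joined by a simple path $x=x_0,\dots,x_k=y$ with
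\[
\prod_{i=0}^{k-1}2P_t(x_i,x_{i+1})\ge\gamma.
\]
Put $\Lambda=\log(2^n/\gamma)+2$. Then $\Pseq$ is $(\lfloor n\Lambda\rfloor+1,e^{-\Lambda})$-capturing.
\end{lemma}
\begin{proof}
Suppose that a block of length $T=\lfloor n\Lambda\rfloor+1$ fails, and take $f_0,\dots,f_T$ from Lemma~\ref{lem:log}. Fix $j$, and choose a path as above for $Q_j$ from a minimum point of $f_j$ to a maximum point. For $0\le i<k$,
\[
f_{j-1}(x_i)-f_j(x_i)\ge f_j(x_{i+1})-f_j(x_i)+\log\bigl(2Q_j(x_i,x_{i+1})\bigr)-\log2.
\]
At every other vertex, laziness gives $f_{j-1}-f_j\ge-\log2$. Summing over all vertices,
\[
\sum_xf_{j-1}(x)-\sum_xf_j(x)\ge\osc f_j-\log(2^n/\gamma)\ge1.
\]
Each sum lies in $[0,n\Lambda]$, so $T\le n\Lambda$. This is a contradiction.
\end{proof}

\subsection{Upper bound for the lazy simple random walk}
We use a standard fact. If $x_0,\dots,x_k$ is a shortest path in a graph, then each vertex lies in at most three of the closed neighborhoods of the $x_i$. Hence
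\begin{equation}\label{eq:geodesic}
\sum_{i=0}^k(\deg(x_i)+1)\le3n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(i)]
Every positive integer $d$ satisfies $d\le4^{(d+1)/5}$. By~\eqref{eq:geodesic}, the product of the degrees along a shortest path is at most $4^{3n/5}$. Since $2P_t(x,y)=1/\deg_{G_t}(x)$ on edges, Lemma~\ref{lem:count} applies with $\gamma=4^{-3n/5}$. Lemma~\ref{lem:capture} then bounds all the times by $O(2^{11n/5}n^2\log n)$, and $2^{11/5}<4.6$.
\end{proof}

For comparison we recall the example of~\cite{OT11}, which is analyzed for the lazy walk in~\cite{SS21}. Take two stars of $k\approx n/2$ vertices each, with adjacent centers. In each star, the role of the center rotates through all the vertices, one per step. Start a walker at the vertex that becomes the center last. Before it first takes a step from a center, it must stay put for $k-1$ consecutive steps. So it leaves its star within $K$ steps with probability at most $K2^{1-k}$. The reversed sequence has the same form. Hence all the times in Lemma~\ref{lem:capture} are $2^{\Omega(n)}$, for both the lazy and the equal-neighbor walk.

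\subsection{Upper bound for the equal-neighbor walk}
Here a value of $f$ can drop by nearly $\log n$ in one step, so $\sum_xf(x)$ is no longer a good potential. However, a large drop requires many low neighbors, and these neighbors rise. The next potential rewards this. Write the values of $f$ as $f_{(1)}\ge\dots\ge f_{(n)}$, and put
\[
F_j(f)=\max_{j\le i\le n}\bigl(f_{(i)}+i-j\bigr),\qquad\Psi(f)=\sum_{j=1}^nF_j(f),\qquad\lambda=\log(2+\log n).
\]

\begin{lemma}\label{lem:ordered}
Let $P$ be the equal-neighbor matrix of a connected graph. If $g\ge\log(Pe^f)$, then
\[
\Psi(g)\ge\Psi(f)+\osc f-(\lambda+4)n.
\]
\end{lemma}
\begin{proof}
Let $S_i$ consist of $i$ vertices with the largest values of $f$. Let $b_i$ be the number of vertices outside $S_i$ that have a neighbor in $S_i$. Call $i$ \emph{wide} if $b_i\ge1+\log n$.

If $i$ is wide, then $g\ge f_{(i)}-\log n$ on $S_i$ and on these $b_i$ vertices. Hence
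\begin{equation}\label{eq:wide}
F_{i+1}(g)\ge g_{(i+b_i)}+b_i-1\ge f_{(i)}.
\end{equation}
If $i$ is not wide, then the walk stays in $S_i$ with probability at least $1/(1+b_i)$ from each vertex of $S_i$. Hence
\begin{equation}\label{eq:narrow}
g\ge f_{(i)}-\lambda\quad\text{on }S_i.
\end{equation}
In both cases $F_i(g)\ge f_{(i)}-\lambda$. Since $F_j(g)\ge F_i(g)+i-j$ for $i\ge j$, we obtain
\begin{equation}\label{eq:loss}
F_j(g)\ge F_j(f)-\lambda\qquad\text{for all }j.
\end{equation}

Take a shortest path $x_0,\dots,x_k$ from a minimum point of $f$ to a maximum point, and let
\[
U=\bigcup_{l=0}^{k-1}\bigl[f(x_{l+1})-\log(\deg(x_l)+1),\ f(x_{l+1})\bigr].
\]
By~\eqref{eq:geodesic}, $U$ has measure at most $3n$. For $i<n$, let $e_i$ be the measure of $U\cap(f_{(i+1)},f_{(i)})$. We claim that
\begin{equation}\label{eq:gain}
F_{i+1}(g)\ge f_{(i)}-e_i-\lambda.
\end{equation}
This follows from~\eqref{eq:wide} if $i$ is wide, and from~\eqref{eq:loss} if $e_i=f_{(i)}-f_{(i+1)}$. Otherwise, take $h\in(f_{(i+1)},f_{(i)})\setminus U$. There is an $l$ with $f(x_l)<h<f(x_{l+1})$. Then $x_l\notin S_i$, and since $h\notin U$,
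\[
g(x_l)\ge f(x_{l+1})-\log(\deg(x_l)+1)>h.
\]
Together with~\eqref{eq:narrow}, this gives $g_{(i+1)}\ge\min\{h,f_{(i)}-\lambda\}$. The supremum of the admissible $h$ is at least $f_{(i)}-e_i$, which proves~\eqref{eq:gain}.

Since $F_i(f)=\max\{f_{(i)},F_{i+1}(f)+1\}$, inequalities~\eqref{eq:loss} and~\eqref{eq:gain} give
\[
F_{i+1}(g)\ge F_i(f)-1-e_i-\lambda.
\]
Sum this over $i<n$, add $F_1(g)\ge\max f-\lambda$, and use $F_n(f)=\min f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(ii)]
Put $\Lambda=(\lambda+4)n+2$. For the functions of Lemma~\ref{lem:log}, Lemma~\ref{lem:ordered} gives $\Psi(f_{j-1})\ge\Psi(f_j)+1$. On functions with values in $[0,\Lambda]$, the potential $\Psi$ ranges over an interval of length $n\Lambda$. So $\Pseq$ is $(\lfloor n\Lambda\rfloor+1,e^{-\Lambda})$-capturing. Since $e^\Lambda=e^2\bigl(e^4(2+\log n)\bigr)^n$, Lemma~\ref{lem:capture} completes the proof.
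\end{proof}

We proved Theorems~\ref{thm:drift} and~\ref{thm:worst} by establishing the capturing property. So Corollary~\ref{cor:voting} also follows from Lemma~\ref{lem:capture}.

\section{Lower bounds}\label{sec:lower}
\subsection{Lower bound below the critical speed}
\begin{proposition}\label{prop:belt}
There is a constant $C_0\ge1$ such that, for all integers $1\le\ell\le n/300$ and $\tau\ge C_0\ell^2$, there is an $n$-vertex dynamic graph with the following properties.
\begin{enumerate}
\item[(a)] All snapshots are isomorphic. They have $\Theta(n)$ edges, and their largest effective resistance is $\Theta(n)$.
\item[(b)] The graph changes only after every $\tau$-th step. Each change has degree distance $O(\ell)$ and edge distance $O(\ell+n/\ell)$.
\item[(c)] The lazy simple random walk satisfies $\thit\ge\frac14\exp\bigl(\ell n/(480\tau)\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
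\emph{The construction.} Put $q=\lfloor(n-1)/(2\ell)\rfloor$ and $N=q\ell$. Then $q\ge100$ and $N\ge n/3$. Define a graph $G$ as follows. The \emph{rail} has vertices $r_1,\dots,r_N$, where $r_i$ and $r_{i'}$ are adjacent if $|i-i'|\in\{1,2\}$. For $1\le j\le q$, the $j$-th \emph{tooth} is a path $b_{j,1},\dots,b_{j,\ell}$, with $b_{j,1}$ joined to $r_{j\ell}$. The target $w$ is joined to $r_1$, and any remaining vertices are leaves attached to $w$. The \emph{position} of $r_i$ is $i$, that of $b_{j,i}$ is $j\ell$, and all other vertices have position $0$.

Let $\sigma$ be the permutation given by
\begin{align*}
r_i&\mapsto r_{i+\ell}\quad(i\le N-\ell), & r_{N-\ell+i}&\mapsto b_{q,i}\quad(1\le i\le\ell),\\
b_{j,i}&\mapsto b_{j-1,i}\quad(j\ge2), & b_{1,i}&\mapsto r_i,
\end{align*}
and fixing the other vertices. Set $G_t=\sigma^{-k}(G)$ for $k\tau<t\le(k+1)\tau$. Equivalently, the walker moves on the fixed graph $G$ and is mapped by $\sigma$ after every $\tau$-th step. We use this description from now on.

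Property~(a) is immediate. The permutation $\sigma$ preserves all degrees except those of $O(\ell)$ vertices, each of degree at most $5$, near the two ends of the rail. It maps edges to edges, except for the $q$ edges that attach the teeth and $O(\ell)$ edges near the ends. This proves~(b).

\emph{The periodic model.} First consider the same process with a doubly infinite rail and with teeth indexed by all integers. In each period of $\tau$ steps, the position changes by $Z+\ell\zeta$. Here $Z$ is a sum of $\tau$ martingale increments in $[-2,2]$. The sign $\zeta$ is $+1$ if the walker is on the rail just before $\sigma$ is applied, and $-1$ otherwise.

Modulo translation by $\ell$, the steps of the walk form a lazy reversible chain on $2\ell$ states. Its hitting time is $O(\ell^2)$ by~\eqref{eq:commute}. The mixing time of a lazy reversible chain is at most a constant times its hitting time~\cite[Theorem 10.22]{LP17}. The rail has stationary probability $(4\ell+1)/(6\ell)>2/3$. So for a large enough $C_0$ we have $\Pr[\zeta=1]\ge5/8$ from every starting vertex, that is, $\E\zeta\ge1/4$.

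Put $\beta=\ell/(20\tau)$. The Cauchy--Schwarz inequality and Hoeffding's lemma give
\[
\E e^{-\beta(Z+\ell\zeta)}\le\bigl(\E e^{-2\beta Z}\,\E e^{-2\beta\ell\zeta}\bigr)^{1/2}
\le\exp\bigl(4\beta^2\tau+\beta^2\ell^2-\beta\ell/4\bigr)\le1,
\]
where we used $\ell^2\le\tau$. For a part of a period, the corresponding expectation is at most $e^{2\beta^2\tau+\beta\ell}\le\sqrt2$. Any time interval consists of full periods and at most two partial ones. Hence, from any state, the displacement $D$ over any fixed time interval satisfies
\begin{equation}\label{eq:belt}
\Pr[D\le-N/4]\le2e^{-\beta N/4}.
\end{equation}

\emph{The finite model.} Start at $r_N$. The position changes by at most $\ell+2\le3\ell$ per time step. Suppose that the walker hits $w$ by time $K$. Let $t'$ be the first time at which the position is at most $N/4$, and let $t-1$ be the last earlier time at which it exceeds $3N/4$. The positions at times $t,\dots,t'-1$ lie in $(N/4,3N/4]$, where the finite and periodic models agree. The displacement from time $t$ to time $t'$ is at most $-N/2+3\ell\le-N/4$.

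By~\eqref{eq:belt} and a union bound over $1\le t<t'\le K$, the probability of hitting $w$ by time $K$ is at most $K^2e^{-\beta N/4}$. Taking $K=\lfloor\frac12e^{\beta N/8}\rfloor$ gives $\thit\ge\frac14e^{\beta N/8}$, which implies~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take $\ell=1$ in Proposition~\ref{prop:belt}. Then $H=\Theta(n^2)$ by~\eqref{eq:commute}, and $\pi_{\min}=\Theta(1/n)$. Each change moves the stationary distribution by at most $C_1/n$, for some constant $C_1$. With $\tau=\lceil C_1/(n\delta)\rceil$, condition~\eqref{eq:drift} holds. If $c$ is small, then $\tau\ge C_0$ and $\delta\le\pi_{\min}/2$. Property~(c) gives $\thit\ge\frac14e^{\Omega(\delta n^2)}$. This is at least $He^{c\delta H}$ when $\delta n^2\ge C\log n$, provided that $C$ is large and $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:churn}]
If $\rho\le1/2$, the upper bound is Corollary~\ref{cor:resistance} with $\epsilon=1/2$, $d=1$, $m=n^2$ and $R=n$. If $\rho>1/2$, it follows from Theorem~\ref{thm:worst}(i). It also applies to edge churn $\rho$, which implies degree churn $\rho$.

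For the lower bounds, a static path shows that the worst case of $\log\thit$ is $\Omega(\log n)$. Let $\rho>0$, and let $C_1$ be a large constant. For degree churn, apply Proposition~\ref{prop:belt} with $\ell=1$ and $\tau=\lceil C_1/\min\{\rho,1\}\rceil$. For edge churn $\rho\le n^{-1/2}$, apply it with $\ell=\lceil\sqrt n\rceil$ and $\tau=\lceil C_1\sqrt n/\rho\rceil$. In both cases $\tau\ge C_0\ell^2$, property~(b) gives churn $\rho$, and property~(c) gives $\thit\ge\frac14e^{\Omega(\min\{\rho,1\}n)}$. The last assertion of the theorem follows because the worst case is nondecreasing in $\rho$.
\end{proof}

\subsection{Lower bound above the critical speed}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
We construct the sequence backwards in time. Fix two vertices $w$ and $z$. We define matrices $Q_1,Q_2,\dots$ and \emph{temperatures} $u_0,u_1,\dots\colon V\to[0,1]$ such that
\begin{equation}\label{eq:super}
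u_k(w)=1,\qquad u_k(z)=0,\qquad Q_ku_{k-1}\le u_k+\xi,
\end{equation}
where $\xi=e^{-\Omega(\sqrt n)}$. Implicit constants in this proof may depend on $\epsilon$.

This suffices. Put $K=\lfloor1/(2\xi)\rfloor$. Let $P_t=Q_{K+1-t}$ for $t\le K$, and $P_t=Q_1$ for $t>K$. Then $u_{K-t}(X_t)-t\xi$ is a supermartingale for $0\le t\le K$. By optional stopping, the walk from $z$ hits $w$ by time $K$ with probability at most $K\xi\le1/2$. Hence $\thit\ge1/(4\xi)$.

\emph{Parameters.} Put $\alpha=\epsilon/6$. For a large integer $A$, let
\[
B=\lceil(1+3\alpha)A\rceil,\qquad\ell=\lceil3A/\alpha\rceil,\qquad J=AB+A+B-1,\qquad L=A\ell-B-J.
\]
For large $A$ we have $B\le(1+4\alpha)A\le2A$ and $B+J\le3A^2\le\alpha A\ell$. Thus $L\ge(1-\alpha)A\ell$, and
\begin{equation}\label{eq:ratio}
\frac{B\ell}{L}\le\frac{1+4\alpha}{1-\alpha}\le1+\epsilon.
\end{equation}
Choose the largest $A$ with $A\ell+J+B+2\le n$. Then $A=\Theta(\sqrt n)$.

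Define an array $\phi$ by $\phi(i,0)=1$ and $\phi(0,j)=0$ for $i,j\ge1$, and by
\[
\phi(i,j)=\tfrac12\bigl(\phi(i,j-1)+\phi(i-1,j)\bigr).
\]
The function $(1-\alpha)^{-i}(1+\alpha)^{-j}$ satisfies the same recursion and dominates the boundary values. We use $-\log(1-\alpha)\le\alpha+\alpha^2$ and $\log(1+\alpha)\ge\alpha-\alpha^2/2$. For $1\le i\le A$, these give
\begin{equation}\label{eq:cool}
\phi(i,B)\le(1-\alpha)^{-A}(1+\alpha)^{-B}\le e^{-\alpha^2A}=:\xi.
\end{equation}

\emph{The networks.} Each $Q_k$ is given by vertex weights $\nu$ and a spanning tree with conductances $\kappa$. We set $Q_k(x,y)=\kappa(x,y)/\nu(x)$ for $y\ne x$ and put the remaining probability on the diagonal. The vertices $w$ and $z$ always have weight $4n$. A \emph{light} vertex has weight $4$, and a \emph{hub} has weight $4\ell+2$. A vertex is \emph{hot} if its temperature is $1$, and \emph{cold} if its temperature is $0$.

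The \emph{default wiring} for step $k$ is determined by $u_{k-1}$. Each hot vertex other than $w$ is joined to $w$, and each cold vertex other than $z$ is joined to $z$. One cold light vertex, the \emph{bridge}, is also joined to $w$. All these edges have conductance $1$. After the step the bridge is declared hot, and the other vertices in this wiring keep their temperatures. This is consistent with~\eqref{eq:super}. Indeed, $z$ and its neighbors other than the bridge have only cold neighbors, and temperatures never exceed $1$.

The construction repeats a cycle of two phases. At the start of a cycle there are $A\ell$ hot light vertices, $J$ cold light vertices and $B$ cold hubs. Any spare vertices stay hot and light forever, and we omit them from the counts.

\emph{The exchange phase.} Split the hot light vertices into $A$ packets of size $\ell$. This phase has $A+B-1$ steps. In its $k$-th step, packet $i$ is paired with hub $j$ whenever $i+j-1=k$. Paired vertices leave the default wiring. Each vertex of packet $i$ is joined to hub $j$ by an edge of conductance $2$. Each pair also uses a cold light vertex as its own bridge. This vertex leaves the default wiring, is joined to hub $j$ and to $w$ by edges of conductance $1$, and is declared hot after the step. All other vertices use the default wiring, including its bridge.

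Each packet meets the hubs in consecutive steps, and each hub meets the packets in consecutive steps. Before packet $i$ meets hub $j$, their temperatures are $\phi(i,j-1)$ and $\phi(i-1,j)$, respectively. Afterwards we give both the temperature $\phi(i,j)$. This is consistent with~\eqref{eq:super} for the following reasons. A packet vertex stays put or moves to the hub, each with probability $1/2$. The hub stays put with probability $1/2$, moves to the packet with probability less than $1/2$, and otherwise moves to its cold bridge.

There are two exceptions to this assignment. After meeting packet $A$, a hub is declared hot, which only raises its temperature. After meeting hub $B$, a packet is declared cold, which lowers its temperature by at most $\xi$, by~\eqref{eq:cool}. So~\eqref{eq:super} holds throughout the phase. The phase uses $AB+(A+B-1)=J$ bridges. It ends with $A\ell$ cold light vertices, $J$ hot light vertices and $B$ hot hubs.

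\emph{The reweighting phase.} Set aside $B$ of the cold light vertices, and run $L$ steps of the default wiring, taking the bridges from the other cold light vertices. During these steps, the weights of the vertices set aside increase linearly from $4$ to $4\ell+2$. The weights of the old hubs decrease linearly from $4\ell+2$ to $4$. The phase ends with $J+B+L=A\ell$ hot light vertices, $A\ell-B-L=J$ cold light vertices and $B$ cold hubs. So the cycle can be repeated.

\emph{The snapshots.} At every vertex, the incident conductances sum to at most half the weight. Thus each $Q_k$ is lazy, reversible and irreducible. The total weight is always
\[
W=8n+4(n-2)+B(4\ell-2)\le20n,
\]
and $\pi_{\min}=4/W$. Each tree has diameter at most $6$ and conductances at least $1$, so $H\le6W$ by~\eqref{eq:commute}. In particular $H=O(n)$ and $(1+\epsilon)\pi_{\min}\le48/H$. The stationary distribution moves only in the reweighting phase. By~\eqref{eq:ratio}, each step of that phase moves it in total variation by
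\[
\frac{B(4\ell-2)}{LW}\le\frac{B\ell}{L}\,\pi_{\min}\le(1+\epsilon)\pi_{\min}.\qedhere
\]
\end{proof}

\section{Conclusion}
A common stationary distribution is not needed for a walk on a dynamic graph to obey static bounds. Up to the critical speed $\pi_{\min}$, the worst-case slowdown is exponential in $\delta H$, the distance that the stationary distribution travels in one static hitting time. Beyond that speed, $\delta H$ does not control the discrete-time walk. For the lazy simple random walk, the worst case is $2^{\Theta(n)}$, and the threshold for polynomial behavior is churn of order $(\log n)/n$.

Several questions remain open. We have not determined the base of the exponential in Theorem~\ref{thm:worst}(i), nor whether the equal-neighbor walk admits a bound $2^{O(n)}$. Our bounds for edge churn do not match when $\rho$ is much larger than $n^{-1/2}$; in particular, the exponent for one edge change per step is unknown. We also do not know whether the factor $\log n$ can be removed from the coalescing time in Theorem~\ref{thm:drift}, as it can for a common stationary distribution~\cite{SS21}.

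\appendix
\section{Tools for expected stopping times}\label{sec:tools}
\begin{proof}[Proof of Lemma~\ref{lem:capture}]
By the Markov property, a walk avoids a given moving target for $jT$ steps with probability at most $(1-p)^j$. This holds from any starting time. It also holds for the walk that uses $jT$ consecutive matrices in reverse order.

A constant target gives $\thit\le T/p$. Conditioning on the trajectory of a second, independent walk shows that two walks fail to meet in $jT$ steps with probability at most $(1-p)^j$. So $\tmeet\le T/p$. Let the two walks move together after they meet. This coupling shows that any two rows of a product of $jT$ consecutive matrices, in either order, are within total variation distance $(1-p)^j$. Take $j=\lceil1/p\rceil\le2/p$. The forward order gives the bound on $\tmix$, and the reverse order gives the claim about the averaging algorithm.

By a union bound, the probability that some vertex is unvisited after $jT$ steps is at most $n(1-p)^j$. In the coalescing walk, any two walkers move independently until they meet. So the probability that some walker has not merged with the first one after $jT$ steps is also at most $n(1-p)^j$. In pull voting, trace the opinions held at time $jT$ back to time $0$. The resulting paths are coalescing walks according to $P_{jT},\dots,P_1$, and all opinions agree if these walks have merged. So the same tail bound holds for the consensus time. Finally,
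\[
T\sum_{j\ge0}\min\{1,n(1-p)^j\}=O\bigl((T/p)\log n\bigr).\qedhere
\]
\end{proof}

\end{document}
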